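\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp rates for the brittleness of Bayesian inference\\ and Selberg formulas with several free parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Owhadi and Scovel quantified the brittleness of Bayesian inference in the following example. The mean of a distribution on $[0,1]$ is estimated from one sample observed with precision $\delta$, and the prior is only required to make the first $n$ Hausdorff moments uniformly distributed. They showed that the optimal upper bound $\U$ on posterior values satisfies $1-\U=O(\delta^{1/(2n+1)})$. We determine the true rate, for any number $k$ of samples. For the data that make it largest, $1-\U$ is within a factor $8$ of $\delta^{1/(n+k+1)}$. For fixed data taking $r\le n/2$ distinct values in $(0,1)$, the quantity $4\U(1-\U)$ equals $\delta^{(r+2)/(n+k+1)}$ up to a bounded factor, which tends to $1$ as $n\to\infty$, uniformly in $\delta$. For one interior sample we obtain the exact asymptotics, constant included, throughout the range $n\delta\to0$.

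The constant involves an integral of Selberg type. We evaluate it in terms of Legendre polynomials by extending the volume identity of the Markov--Kre\u{\i}n representations from one free parameter to any odd number of them.

\tableofcontents

\section{Introduction}

Suppose that the mean of an unknown probability measure on $I:=[0,1]$ is to be estimated from $k$ independent samples, each recorded up to an error $\delta$. Suppose also that all that is prescribed about the prior is that the first $n$ moments are uniformly distributed over the set $M^n$ of their possible values. Every such prior assigns the value $\frac12$ to the mean. Let $\U$ be the supremum of the corresponding posterior values. Owhadi, Scovel and Sullivan \cite{OSS1} showed that $\U\to1$ as $\delta\to0$, an instance of what they call brittleness. For $k=1$, Owhadi and Scovel \cite[Thm.~3.6]{OS} proved the quantitative bound
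\begin{equation}\label{old}
1-\U\le 4e\Bigl(\frac{2n\delta}{e}\Bigr)^{\frac1{2n+1}};
\end{equation}
see also the survey \cite{OSS2}. To our knowledge \eqref{old} is the best published estimate, and no bound in the opposite direction has been published.

We prove matching upper and lower bounds. Theorem \ref{thm_worst} shows that the best exponent valid for all data is $1/(n+k+1)$. Theorem \ref{thm_data} shows that for data with $r$ distinct interior values and $n\ge2r$,
\begin{equation}\label{new}
4\U(1-\U)=e^{O(n^{-1/3})}\,\delta^{\frac{r+2}{n+k+1}}\qquad\text{for all }0<\delta\le1 .
\end{equation}
In the setting of \eqref{old}, the exponent is therefore $3/(n+2)$ at interior points when $n\ge2$. For one sample, Theorem \ref{thm_single} determines $1-\U$ up to absolute constants at every location, and Theorem \ref{thm_exact} gives an asymptotic equality which is uniform in $n$.

The exponent in \eqref{new} has a simple explanation. A worst prior makes the data as likely as possible when the mean exceeds $\U=1-\e$, and as unlikely as possible otherwise. The first case has probability of order $\e^n$, likelihood of order $\e^k$, and excess mean of order $\e$. In the second case the likelihood can be made zero, unless the moments force mass into each of the $r$ balls around the data. This requires an atom in each ball and a distance $O(\delta^2)$ to the boundary of $M^n$, which has probability of order $\delta^{r+2}$. Balancing the two gives $\e^{n+k+1}\approx\delta^{r+2}$.

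As in \cite{OS}, volumes are computed through the canonical representations of Markov and Kre\u{\i}n \cite{KS}. Owhadi and Scovel suggested that their Selberg identities might extend to several free parameters. Theorem \ref{thm_selberg} is such an extension, and it controls the dependence of our estimates on $n$.

Several tools are borrowed. The linearization of posterior bounds goes back to Lavine, Wasserman and Wolpert \cite{LWW}, and we use it in the form given in \cite{OSS1}. The dilation argument in Lemma \ref{lem_dil} is that of Letac's proof of \cite[Lem.~4.1]{OS}. Theorem \ref{thm_selberg} is proved by de Bruijn's method \cite{dB}. Pfaffian formulas are known for averages of products of characteristic polynomials in symplectic ensembles \cite{BS} and for volumes of convex hulls of moment curves \cite{EN,ALM}. The feature we use is that the sum over endpoint configurations reduces to Legendre polynomials. The integration by parts in the proof of Lemma \ref{lem_infasy} is Aomoto's \cite{Ao}.

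\section{Posterior Bounds with Priors on Moments}

Let $\gamma(t):=(1,t,\dots,t^n)$, and let $\Psi\mu:=\int\gamma\,d\mu=(q_0,\dots,q_n)$ for a finite positive measure $\mu$ on $I$. These vectors form a cone $\mathcal C^n$, whose section $q_0=1$ is $M^n$. Let $\Q$ be the uniform probability measure on $M^n$, with expectation $\E$. Let $\Pi$ be the set of priors $\pi$ on the space $\mathcal M(I)$ of probability measures such that $\Psi\pi=\Q$.

Given data $d_1,\dots,d_k\in I$, put $B_i:=\{t\in I:|t-d_i|<\delta\}$ and $L(\mu):=\prod_{i=1}^k\mu(B_i)$. With $\Phi(\mu):=\int t\,d\mu$, the optimal upper bound on posterior values is
\[
\U:=\sup\Bigl\{\frac{\E_\pi[\Phi L]}{\E_\pi[L]}:\ \pi\in\Pi,\ \E_\pi[L]>0\Bigr\}.
\]
Lower bounds on $\U$ persist for the larger classes of priors and data maps allowed in \cite{OS}. The optimal lower bound on posterior values is obtained by the reflection $t\mapsto1-t$. When $k=1$ we write $d$ and $B$ for $d_1$ and $B_1$.

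For $q\in\mathcal C^n$ and $0\le\lambda\le1$ define
\begin{gather*}
\ell(q):=\inf_{\Psi\mu=q}L(\mu),\qquad u(q):=\sup_{\Psi\mu=q}L(\mu),\\
F_+(\lambda):=\E[(q_1-\lambda)_+u],\qquad F_-(\lambda):=\E[(\lambda-q_1)_+\ell].
\end{gather*}
The reduction theorem of \cite{OSS1} states that $\sup_{\pi\in\Pi}\E_\pi[f]=\E[\sup_{\Psi\mu=q}f(\mu)]$ for bounded Borel $f$. Taking $f=(\Phi-\lambda)L$ and using the continuity of $F_\pm$, we obtain
\begin{equation}\label{balance}
\U>\lambda\iff F_+(\lambda)>F_-(\lambda),\qquad\text{and}\qquad F_+(\U)=F_-(\U).
\end{equation}

Throughout, $b_n:=\binom{2n-1}{n}$ and $K:=n(n+1)$. Note that $b_n\ge3^{n-1}$ and $b_n\ge4^{n-1}/n$. Under $\Q$, the mean $q_1$ has the Beta density $nb_n(t(1-t))^{n-1}$ \cite[Thm.~1.3]{CKS}. Thus $\Q(q_1>\lambda)$ is the probability of at least $n$ successes in $2n-1$ trials with success probability $1-\lambda$, and
\begin{equation}\label{tail}
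(1-\lambda)^n\le\Q(q_1>\lambda)\le(4\lambda)^{n-1}(1-\lambda)^n\le\bigl(4\lambda(1-\lambda)\bigr)^n,\qquad\tfrac12\le\lambda\le1 .
\end{equation}

\section{Sharp Quantification of Bayesian Brittleness}

Like \eqref{old}, our first theorem is uniform in the data.

\begin{thm}\label{thm_worst}
For all $n,k\ge1$ and $0<\delta\le\frac12$,
\[
\tfrac18\,\delta^{\frac1{n+k+1}}\le\sup_{d_1,\dots,d_k\in I}(1-\U)\le8\,\delta^{\frac1{n+k+1}} .
\]
\end{thm}

The second gives the rate for each data set in the open interval.

\begin{thm}\label{thm_data}
Let $d_1,\dots,d_k\in(0,1)$ take exactly $r$ distinct values. If $n<2r$, then $\U=1$ whenever the $r$ balls are disjoint and contain neither $0$ nor $1$. Moreover, there is a constant $C$, depending only on the data, such that for all $n\ge2r$ and $0<\delta\le1$,
\[
e^{-Cn^{-1/3}}\,\delta^{\frac{r+2}{n+k+1}}\le4\U(1-\U)\le e^{Cn^{-1/3}}\,\delta^{\frac{r+2}{n+k+1}},
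\]
and $\U>\frac12$ if $\delta\le n^{-C}$.
\end{thm}

For example, if $\delta=e^{-cn}$ with $c>0$ and $n\to\infty$, then $\U\to\frac12\bigl(1+\sqrt{1-e^{-(r+2)c}}\bigr)$.

\begin{rmk}
It is remarked in \cite{OS,OSS2} that the single sample result carries over to several samples. For distinct interior samples Theorem \ref{thm_data} supports this, since $(k+2)/(n+k+1)$ increases with $k$. Repeated values have the opposite effect. By Theorem \ref{thm_worst}, inequality \eqref{old} cannot hold for all data when $k>n$.
\end{rmk}

\subsection{The case of a single sample}

For one sample, the passage from the interior to the endpoints can be described with absolute constants.

\begin{thm}\label{thm_single}
Let $k=1$, $n\ge3$, $d\in I$ and $0<\delta\le\frac12$. Put $\theta:=1$ if $B$ contains $0$ or $1$, and $\theta:=3$ otherwise. Then $1-\U$ lies between two positive absolute constants times
\[
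\max\Bigl\{\delta^{\frac{\theta}{n+1}},\ \bigl((1-d)\delta^\theta\bigr)^{\frac1{n+2}}\Bigr\}.
\]
\end{thm}

Let $P_j$ be the Legendre polynomials of $I$, normalized by $P_j(1)=1$. For $n\ge2$ define
\begin{align}
G_n(y)&:=\frac18\sum_{j=1}^{n-1}(2j+1)\Bigl(\frac{n(n+1)}{j(j+1)}-1\Bigr)P_j'(y)^2,\label{defG}\\
m_n(y)&:=\frac12+\frac{(n+6)(y-\frac12)-y(1-y)G_n'(y)/G_n(y)}{n(n+2)}.\label{defm}
\end{align}
We write $X\sim Y$ for $X/Y\to1$.

\begin{thm}\label{thm_exact}
Let $k=1$ and fix $d\in(0,1)$. Let $n\ge2$ and $\delta$ vary in any way such that $n\delta\to0$. Then eventually $\U>\frac12$, and
\[
\frac{\bigl(\U(1-\U)\bigr)^{n+2}}{(2\U-1)^2\,(\U-m_n(d))\,(\U^2-2d\,\U+d)}\sim\frac{10(n+2)}{3b_n}\,G_n(d)\,\delta^3 .
\]
In particular, for fixed $n$ and $\delta\to0$,
\[
1-\U\sim\Bigl(\frac{10(n+2)}{3b_n}(1-d)\bigl(1-m_n(d)\bigr)G_n(d)\Bigr)^{\frac1{n+2}}\delta^{\frac3{n+2}} .
\]
\end{thm}

For $n=2$ we have $G_2=3$ and $m_2(d)=d$, so that $(1-\U)^4\sim\frac{40}3(1-d)^2\delta^3$.

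\begin{rmk}
For $k\ge2$ and fixed $n$ we determine the exponent but not the leading constant. Also, the constant in Theorem \ref{thm_data} depends on the data, so only Theorem \ref{thm_worst} allows $k$ to grow with $n$.
\end{rmk}

\section{Volume Estimates on the Hausdorff Moment Space}

By \eqref{balance}, the theorems reduce to estimates of $F_+$ and $F_-$. Put $L^*:=\sup_{\mathcal M(I)}L\ge k^{-k}$, and
\[
c_{n,k}:=\frac{b_n}{(n+1)\binom{n+k+1}{k}},\qquad
F_0(\lambda):=\int_0^1(1-s)^n\,\E\bigl[(sd+(1-s)q_1-\lambda)_+\bigr]\,ds .
\]
The first two lemmas concern the mass supremum $u$.

\begin{lem}\label{lem_dil}
We have $F_+(\lambda)\ge L^*c_{n,k}\lambda^{n-1}(1-\lambda)^{n+k+1}$. If $k=1$, then also $F_+\ge F_0$.
\end{lem}

Since $F_-\le L^*\Q(\ell>0)$, it follows from \eqref{balance} that
\begin{equation}\label{key}
c_{n,k}\lambda^{n-1}(1-\lambda)^{n+k+1}\le\Q(\ell>0),\qquad\U\le\lambda\le1 .
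\end{equation}

\begin{lem}\label{lem_sup}
Let $k=1$ and $d\in(0,1)$. There is a constant $C=C(d)$ such that, if $\kappa:=Cn\delta<1$, then $F_+\le F_0/(1-\kappa)$ and $\E[u^j]\le(1-\kappa)^{-j}\binom{n+j}{j}^{-1}$ for all integers $j\ge1$.
\end{lem}

The other two concern the mass infimum $\ell$. The first sharpens the bound $\Q(\ell>0)\le(2e)^{2n}\delta$ of \cite[Lem.~4.3]{OS}.

\begin{lem}\label{lem_inf}
Let $k=1$ and $\delta\le\frac12$. If $B$ contains $0$ or $1$, then $\Q(\ell>0)=1-(1-|B|)^{K/2}$. Otherwise,
\[
\Q(\ell>0)\le\tfrac83\,\delta^3\max_{\bar B}G_n\le(K\delta)^3 .
\]
In both cases $\Q(\ell>0)\le K\delta$.
\end{lem}

\begin{lem}\label{lem_infasy}
Let $k=1$, $n\ge2$, and fix $d\in(0,1)$. As $n\delta\to0$,
\[
\E[\ell]\sim\frac{10\,G_n(d)\,\delta^3}{3(n+1)},\qquad\E\bigl[|q_1-\tfrac12|\,\ell\bigr]=O(n^{-1/2})\,\E[\ell].
\]
For fixed $n$, $\E[q_1\ell]/\E[\ell]\to m_n(d)$. Moreover, $0<m_n(d)<1$ and $m_n(d)=\frac12+O(1/n)$.
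\end{lem}

\section{Integral Geometry of the Canonical Representations}\label{sec_geom}

It is convenient to work on the cone. Let
\[
Z_n:=\int_{\mathcal C^n}e^{-q_0}dq=n!\,\mathrm{Vol}(M^n),\qquad\PP:=Z_n^{-1}e^{-q_0}dq,
\]
with $Z_0=1$. The volume formula of Karlin and Shapley \cite[Thm.~15.2]{KSh} says that $Z_{n-1}/Z_n=b_n$. Under $\PP$, the variable $q_0$ is Gamma of shape $n+1$, and $q/q_0$ is independent of it with law $\Q$. Hence
\begin{equation}\label{homog}
\E_\PP[f]=(n+1)\cdots(n+j)\,\E[f]\qquad\text{if $f$ is homogeneous of degree $j$.}
\end{equation}

For $N\ge0$, let $\cS_N$ be the set of measures
\[
\nu=\iota_0w_0\delta_0+\sum_{j=1}^mw_j\delta_{t_j}+\iota_1w_{m+1}\delta_1,\qquad\iota_0,\iota_1\in\{0,1\},\quad\iota_0+\iota_1+2m=N,
\]
with $0<t_1<\dots<t_m<1$ and positive weights. We call $(\iota_0,\iota_1)$ the type of $\nu$, and write $|\nu|$ for its total mass. Define
\[
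R_\nu(y):=y^{\iota_0}(1-y)^{\iota_1}\prod_{j=1}^m(y-t_j)^2,\qquad\Sigma_\nu:=\sum_{i=1}^N\bigl(z_i-\tfrac12\bigr),
\]
where $z_1,\dots,z_N$ are the zeros of $R_\nu$ with multiplicity. We often drop the subscript $\nu$. With $\Delta(t):=\prod_{i<j}(t_j-t_i)$, we equip $\cS_N$ with the measure given on each type by
\[
d\sigma_N:=e^{-|\nu|}\,w_1\cdots w_m\,J(t)\,dt\,dw,\qquad J(t):=\Delta(t)^4\prod_{j=1}^mt_j^{2\iota_0}(1-t_j)^{2\iota_1},
\]
where $dw$ involves only the weights that are present. The set $\cS_0$ is a single point of mass $1$, with $R=1$.

All our Jacobians are computed from the confluent Vandermonde determinant. For $N+j=n$ it reads
\begin{equation}\label{vdm}
\det\bigl(\gamma(0),\gamma(t_1),\gamma'(t_1),\dots,\gamma(t_m),\gamma'(t_m),\gamma(y_0),\dots,\gamma(y_j),\gamma(1)\bigr)
=J(t)\Delta(y)\prod_{i=0}^jR(y_i),
\end{equation}
where $\gamma(0)$ and $\gamma(1)$ are present according to the type.

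Fix $y\in I$. Almost every $q\in\mathcal C^n$ is the moment vector of exactly one measure $\mu_y=s\delta_y+\nu$ with $s>0$, $\nu\in\cS_n$ and $R_\nu(y)>0$. This is its \emph{canonical representation through $y$}; see \cite[Ch.~II]{KS} and \cite[\S5.2]{OS}. By \eqref{vdm}, in these coordinates
\begin{equation}\label{canon}
d\PP=Z_n^{-1}e^{-s}\,ds\,R_\nu(y)\,d\sigma_n(\nu).
\end{equation}
Similarly, the two types in $\cS_N$ give the two principal representations of the interior of $\mathcal C^{N-1}$ \cite[\S5.1]{OS}. Thus
\begin{equation}\label{masses}
\int R(y)\,d\sigma_N=Z_N\quad(y\in I),\qquad\sigma_N(\cS_N)=2Z_{N-1}\quad(N\ge1).
\end{equation}
If we mark $r$ interior atoms of a measure in $\cS_n$ and write it as $\sum_{i=1}^rw_i\delta_{x_i}+\nu$, then
\begin{equation}\label{mark}
d\sigma_n=\Delta(x)^4\prod_{i=1}^r\bigl(R_\nu(x_i)^2\,w_ie^{-w_i}\,dw_i\,dx_i\bigr)\,d\sigma_{n-2r}(\nu).
\end{equation}

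We use two further facts. The \v{C}eby\v{s}ev--Markov--Stieltjes inequalities \cite[Ch.~III]{KS} state that every $\mu$ with $\Psi\mu=q$ satisfies
\begin{equation}\label{cms}
\mu([0,y))\ge\mu_y([0,y)),\qquad\mu((y,1])\ge\mu_y((y,1]).
\end{equation}
Also, given the positions of the atoms in \eqref{canon}, the weights are independent Gamma variables whose shapes are integers with sum $n+1$. The normalized weights are therefore sums of disjoint groups of coordinates of a uniform point of the $n$-simplex. For two specified atoms and $\alpha,\beta\ge0$ with $\alpha+\beta\le1$, this gives
\begin{equation}\label{weights}
\PP\bigl(\text{their normalized weights are at least $\alpha$ and $\beta$}\bigm|\text{positions}\bigr)\ge(1-\alpha-\beta)^n .
\end{equation}

The next proposition parametrizes a set which, when $n\delta$ is small, turns out to be most of $\{\ell>0\}$. Let $k=1$, $n\ge2$ and $B=(a,b)=(d-\delta,d+\delta)\subset(0,1)$. Consider the random measure
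\begin{equation}\label{cell}
\mu=\nu+\alpha\delta_a+s\delta_x+\beta\delta_b
\end{equation}
with the following law $\tilde\PP$. The measure $\nu\in\cS_{n-2}$ has law proportional to $R(d)^3d\sigma_{n-2}$. Independently of $\nu$, one of three cases is chosen, and the variables listed in it are independent.
\begin{itemize}
\item With probability $\frac34$: $x=d$, and $\alpha,s,\beta$ are standard exponential.
\item With probability $\frac18$: $\alpha=0$, $\beta$ is standard exponential, $s$ is Gamma of shape $2$, and $x$ has density $3(b-x)^2/\delta^3$ on $(d,b)$.
\item With probability $\frac18$: the mirror image of the previous case.
\end{itemize}
These are the extremal configurations of the two-sided and one-sided \v{C}eby\v{s}ev inequalities.

\begin{prop}\label{prop_cell}
Let $0<\tau<1$, $p_0:=\frac83G_n(d)\delta^3$ and
\[
\mathcal E_\tau:=\Bigl\{\nu\in\cS_{n-2}:\int_a^b|R_\nu'|<\tau R_\nu(d)\Bigr\}.
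\]
On the measures \eqref{cell} with $\nu\in\mathcal E_\tau$, the map $\Psi$ is injective and $\frac{1-\tau}{1+\tau}s\le\ell(\Psi\mu)\le s$. The pull-back of $\PP$ has a density with respect to $p_0\tilde\PP$ which depends only on the positions of the atoms and lies between $(1-\tau)^3$ and $(1+\tau)^3$.
\end{prop}

Finally, we need the size of a typical polynomial $R_\nu$.

\begin{prop}\label{prop_typ}
Let $\delta_0>0$, $y_0,\dots,y_r\in[\delta_0,1-\delta_0]$ and $N\ge0$. There is $C=C(r,\delta_0)$ such that at least half of the mass of $\sigma_N$ is carried by measures satisfying
\[
\max_IR\le e^{CN^{2/3}}4^{-N},\qquad\min_iR(y_i)\ge e^{-CN^{2/3}}4^{-N},\qquad|\Sigma|\le CN^{2/3}.
\]
\end{prop}

\section{Selberg Formulas with Several Free Parameters}

For $0\le2h\le n$ define
\[
T_n(y_0,\dots,y_{2h}):=\frac1{Z_n}\int\prod_{i=0}^{2h}R(y_i)\,d\sigma_{n-2h}
=\frac1{Z_n}\sum_{\text{types}}\frac1{m!}\int_{I^m}J(t)\prod_{i=0}^{2h}R(y_i)\,dt .
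\]
The identity $T_n(y_0)\equiv1$ in \eqref{masses} is the source of the formulas in \cite[Thm.~8.1]{OS}. For $1\le l\le n/2$ put $D_l:=P_{2l-1}-P_{2l+1}$, where the second term is omitted if $2l=n$.

\begin{thm}\label{thm_selberg}
For $0\le2h\le n$,
\begin{multline*}
\Delta(y)\,T_n(y_0,\dots,y_{2h})\\
=4^{-h}\sum_{1\le l_1<\dots<l_h\le n/2}\det\bigl[1,D_{l_1}(y_i),P_{2l_1}(y_i),\dots,D_{l_h}(y_i),P_{2l_h}(y_i)\bigr]_{i=0}^{2h}.
\end{multline*}
\end{thm}

\begin{cor}\label{cor_G}
Let $n\ge2$. Then $T_n\le n^{C(h)}$ on $I^{2h+1}$, and $T_n(y,y,y)=G_n(y)$. Moreover, for an absolute constant $C$,
\[
0<G_n(y)\le\min\Bigl\{\frac{K^3}{32},\frac{Cn^3}{(y(1-y))^{3/2}}\Bigr\}\quad(y\in I),
\]
and $G_n(y)\sim n^3/\bigl(12\pi(y(1-y))^{3/2}\bigr)$ as $n\to\infty$ for fixed $y\in(0,1)$.
\end{cor}

For example, when $n=2m+3$ the corollary gives
\[
\int_{I^m}\Bigl(y^3\prod_{j=1}^mt_j^2+(1-y)^3\prod_{j=1}^m(1-t_j)^2\Bigr)\prod_{j=1}^m(t_j-y)^6\,\Delta(t)^4\,dt=m!\,Z_n\,G_n(y).
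\]

\section{Proofs}

We write $\e:=1-\U$. For a polynomial $f$ of degree at most $n$ with values in a normed space, the inequalities of Markov and Bernstein, applied to linear functionals of $f$, give
\begin{equation}\label{bern}
\|f'(y)\|\le\min\Bigl\{2n^2,\frac n{\sqrt{y(1-y)}}\Bigr\}\max_I\|f\| .
\end{equation}
For real $f$, expansion in Legendre polynomials and $|P_j|\le1$ give
\begin{equation}\label{nik}
\max_I|f|\le(n+1)^2\int_I|f| .
\end{equation}

\subsection{Proof of Theorem \ref{thm_worst}}

Lemma \ref{lem_inf}, applied to $B_1$, gives $\Q(\ell>0)\le K\delta$. Use \eqref{key} with $\lambda=1-\e/2\ge\frac12$. Since $b_n\ge3^{n-1}$ and $\binom{n+k+1}{k}\le2^{n+k+1}$, we obtain
\[
(\e/4)^{n+k+1}\le(2/3)^{n-1}n(n+1)^2\delta\le2^{n+2}\delta ,
\]
which proves the upper bound.

For the lower bound take all $d_i=0$. By Lemma \ref{lem_inf}, the canonical representation through $\delta$ has an atom in $[0,\delta)$ with probability at least $\delta$. By \eqref{weights}, with probability at least $2^{-n}\delta$ it has such an atom of normalized weight at least $\frac12$. On this event $q_1\le\frac34$, and $\ell\ge2^{-k}$ by \eqref{cms}. We may assume $\e\le\frac18$. Since $u\le(2(1-q_1))^k$, it follows from \eqref{balance} and \eqref{tail} that
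\[
2^{-n-k-3}\delta\le F_-(\U)=F_+(\U)\le\e\,(2\e)^k\,4^{n-1}\e^n .
\]
Hence $\e^{n+k+1}\ge8^{-(n+k+1)}\delta$.

\subsection{Proof of Theorem \ref{thm_data}}

Relabel so that $d_1,\dots,d_r$ are the distinct values. If $n<2r$, the canonical representation through $0$ has fewer than $r$ interior atoms, so it misses one of the balls. Then $\ell=0$ almost everywhere, and $\U=1$ by \eqref{key}.

Now let $n\ge2r$. Choose $\delta_0>0$ so that $0,d_1,\dots,d_r,1$ are at mutual distances at least $3\delta_0$. Constants depend only on the data, and $X\lesssim Y$ means $X\le e^{Cn^{2/3}}Y$. With $V(\lambda):=4\lambda(1-\lambda)$, we must show that
\[
\delta^{r+2}\lesssim V(\U)^{n+k+1}\lesssim\delta^{r+2}.
\]
Lemma \ref{lem_dil} gives $F_+(\frac12)\ge n^{-C}$. Since $F_-\le K\delta$, this already proves the last assertion of the theorem.

\medskip\noindent\emph{The upper bound.}
Let $\delta\le\delta_0$ and $y:=d_1+\delta$. If $\ell(q)>0$, the canonical representation through $y$ has an atom in each of $B_1,\dots,B_r$. By \eqref{canon}, \eqref{mark} and Corollary \ref{cor_G},
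\[
\Q(\ell>0)\le\int_{B_1\times\dots\times B_r}\Delta(x)^4\prod_{i=1}^r(y-x_i)^2\,T_n(y,x_1,x_1,\dots,x_r,x_r)\,dx\lesssim\delta^{r+2},
\]
because $|y-x_1|\le2\delta$. For $\delta>\delta_0$ the same bound is trivial. Apply \eqref{key} with $\lambda=\max\{\U,\frac12\}$. Since $c_{n,k}\gtrsim4^n$ and $V(\U)\le V(\lambda)$, we get $V(\U)^{n+k+1}\lesssim\delta^{r+2}$.

\medskip\noindent\emph{A lower bound on $F_-$.}
Let $\delta\le\delta_0$, $h:=\delta/2$, $y:=\delta_0$ and $N:=n-2r$. Consider the canonical representations
\[
\mu=s\delta_y+\sum_{i=1}^rw_i\delta_{x_i}+\nu,\qquad|x_i-d_i|<h,\quad1\le w_i\le2,\quad0<s<e^{-C'n^{2/3}}\delta^2,
\]
where $\nu\in\cS_N$ satisfies the inequalities of Proposition \ref{prop_typ} at the points $y,x_1,\dots,x_r$. The polynomial
\[
\varphi_i(t):=\bigl(h^2-(t-x_i)^2\bigr)R_\nu(t)\prod_{j\ne i}(t-x_j)^2
\]
has degree $n$. It is at most $h^2\max_IR$ on $B_i$ and is nonpositive on $I\setminus B_i$. If $C'$ is large enough, then
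\[
\int\varphi_i\,d\mu\ge h^2\delta_0^{2r}R(x_i)-s\max_IR\gtrsim h^2\max_IR .
\]
So every measure with the moments of $\mu$ gives each $B_i$ mass $\gtrsim1$, and $\ell(\Psi\mu)\gtrsim1$.

By \eqref{canon}, \eqref{masses} and \eqref{mark}, when $N\ge1$ this set of parameters has measure
\[
\gtrsim\delta^{r+2}\,4^{-(2r+1)N}Z_{N-1}/Z_n=\delta^{r+2}\,4^{-(2r+1)N}b_N\cdots b_n\gtrsim\delta^{r+2}.
\]
When $N=0$ the bound $\gtrsim\delta^{r+2}$ is immediate. Each $q$ arises at most $n^r$ times.

The weights of $\nu$ are unrestricted. Averaging $q_0$ and $q_1$ over them gives
\[
\bar q_0=s+\sum_iw_i+N,\qquad\bar q_1=sy+\sum_iw_ix_i+\Sigma+N/2 .
\]
Here $n/2\le\bar q_0\le n+1$, $\bar q_0-\bar q_1\ge\delta_0$, and $\bar q_1/\bar q_0\le\frac12+C_1n^{-1/3}$ for some $C_1>0$. Put
\[
\lambda_n:=\min\Bigl\{\frac12+2C_1n^{-1/3},\ 1-\frac{\delta_0}{2(n+1)}\Bigr\}.
\]
Then $\lambda_n\bar q_0-\bar q_1\gtrsim1$ and $V(\lambda_n)^n\gtrsim1$. Jensen's inequality and \eqref{homog} now give
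\begin{equation}\label{Fminus}
F_-(\lambda)\gtrsim\delta^{r+2},\qquad\lambda\ge\lambda_n .
\end{equation}
Since $\ell$ increases with $\delta$, this holds for all $\delta\le1$.

\medskip\noindent\emph{The lower bound.}
Suppose that $\U\ge\lambda_n$ and $\delta\le\delta_0$. Then $u\le((1-q_1)/\delta_0)^k$, so $F_+(\U)\lesssim V(\U)^{n+k+1}$ by \eqref{tail}. We conclude by \eqref{balance} and \eqref{Fminus}.

In the remaining cases we show that $V(\U)^n\gtrsim1$, which suffices. If $\U\ge\lambda_n$ and $\delta>\delta_0$, then $1\lesssim F_-(\U)=F_+(\U)\le V(\U)^n$. If $\frac12\le\U<\lambda_n$, then $V(\U)\ge V(\lambda_n)$. If $\U<\frac12$, then
\[
1\lesssim F_+(\tfrac12)\le F_+(\U)=F_-(\U)\le\Q(q_1<\U)\le V(\U)^n .
\]

\subsection{Proof of Theorem \ref{thm_single}}

Here constants are absolute, and $\e/(1-d)$ is read as $\infty$ when $d=1$. In $F_0(1-\e)$, keep only $s\le\frac14\min\{1,\e/(1-d)\}$ and $q_1\ge1-\e/2$. By \eqref{tail} and Lemmas \ref{lem_dil} and \ref{lem_inf},
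\[
C^{-n}\e^{n+1}\min\{1,\e/(1-d)\}\le F_+(\U)=F_-(\U)\le(K\delta)^\theta .
\]
This gives the upper bound. For the lower bound we claim that
\begin{equation}\label{claim}
\Q\bigl(\ell\ge\tfrac19,\ q_1\le\tfrac{11}{12}\bigr)\ge C^{-n}\delta^\theta .
\end{equation}
If $0\in B$, then $B\supset[0,\delta)$, and \eqref{claim} was shown in the proof of Theorem \ref{thm_worst}.

If $1\in B$, we may take $B=(1-\delta,1]$. Then $p:=\Q(\ell>0)=1-(1-\delta)^{K/2}\ge\delta$. The points representable on $[\frac12,1]$ but not on $[\frac12,1-\delta]$ have probability
\[
2^{-K/2}\bigl(1-(1-2\delta)^{K/2}\bigr)\le2^{1-K/2}p\le p/2,
\]
by the scaling in the proof of Lemma \ref{lem_inf}. So with probability at least $\delta/2$, the canonical representation through $1-\delta$ has an atom in $B$ and an atom in $[0,\frac12)$. Now use \eqref{cms}, and \eqref{weights} with $\alpha=\beta=\frac13$.

If $\theta=3$, let $N:=n-2\ge1$, and apply Proposition \ref{prop_cell} with $\tau=\frac12$ to the smaller ball of radius $h:=\delta/(12n^2)$ about $d$. By \eqref{masses} and \eqref{bern}, $\int|R'(y)|\,d\sigma_N\le2N^2Z_N$ for all $y\in I$. Therefore the complement of $\mathcal E_{1/2}$ contributes at most $8hN^2Z_N\le Z_N/3$ to $\int R(d)\,d\sigma_N=Z_N$. If $d>\frac34$, we also discard the measures $\nu$ supported in $(\frac34,1]$. They satisfy $R(d)\le R(0)/3$, so they too contribute at most $Z_N/3$. On the remaining set $\mathcal E$, H\"older's inequality and the monotonicity of $b_j$ give
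\[
\int_{\mathcal E}R(d)^3\,d\sigma_N\ge\frac{(Z_N/3)^3}{(2Z_{N-1})^2}\ge\frac{Z_n}{108}.
\]
Thus the moments of the measures \eqref{cell} with $x=d$ and $\nu\in\mathcal E$ have probability at least $h^3/C$. Each such measure has an atom at $d$ and an atom in $[0,\frac34]$, possibly the same one. Given the positions, the weights are again independent Gamma variables, so \eqref{weights} applies with $\alpha=\beta=\frac13$. This proves \eqref{claim}.

We may assume $\e\le\frac1{24}$. Then \eqref{claim} gives $F_+(\U)=F_-(\U)\ge C^{-n}\delta^\theta$. Since $F_+(\U)\le4^n\e^{n+1}$, we get $\e\ge\delta^{\theta/(n+1)}/C$. If $1-d\ge2\delta$, then $u\le2(1-q_1)/(1-d)$, so also $F_+(\U)\le4^n\e^{n+2}/(1-d)$. This gives the second term of the maximum. If $1-d<2\delta$, that term is at most twice the first, because $\theta\le n+1$.

\subsection{Proof of Theorem \ref{thm_exact}}

Passing to subsequences, we may assume that $n$ is fixed or that $n\to\infty$. Put $v:=\U(1-\U)$ and $\chi:=\U^2-2d\,\U+d\ge d(1-d)$. We first show that eventually $\U>\frac12$, and that
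\begin{equation}\label{regime}
\frac{v}{n(2\U-1)^2}\to0,\qquad F_-(\U)\sim\bigl(\U-m_n(d)\bigr)\E[\ell].
\end{equation}
If $n$ is fixed, then $\U\to1$ by Theorem \ref{thm_worst}, and \eqref{regime} follows from Lemma \ref{lem_infasy}.

If $n\to\infty$, fix $A>0$ and let $\lambda:=\frac12+An^{-1/2}$. The variable $\sqrt n(q_1-\frac12)$ is asymptotically normal with variance $\frac18$, so the range $s\le1/n$ gives $F_0(\lambda)\ge c_An^{-3/2}$ with $c_A>0$. On the other hand, Lemma \ref{lem_infasy} and Corollary \ref{cor_G} give $F_-(\lambda)=O(n^{-3/2}(n\delta)^3)$. Hence eventually $\U>\lambda$, that is, $\sqrt n(\U-\frac12)\to\infty$. By Lemma \ref{lem_infasy}, $F_-(\U)=(\U-\frac12+O(n^{-1/2}))\E[\ell]$ and $m_n(d)=\frac12+O(1/n)$. So \eqref{regime} holds again.

By Lemmas \ref{lem_dil} and \ref{lem_sup}, $F_+(\U)\sim F_0(\U)$. The substitution $\U+\xi=sd+(1-s)q_1$ gives
\[
F_0(\U)=nb_n\int_0^1\!\!\int_0^\infty\xi\,\phi_+^{\,n-1}\,d\xi\,ds,
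\]
where
\[
\phi=(1-s)q_1(1-q_1)=v-(2\U-1)\xi-\chi s-\frac{(\xi+s(\U-d))^2}{1-s}.
\]
Set $\xi=v\xi'/(n(2\U-1))$ and $s=vs'/(n\chi)$. For fixed $\xi'$ and $s'$, \eqref{regime} shows that $s\to0$ and $\phi/v=1-(\xi'+s')/n+o(1/n)$. Moreover, $(\phi/v)_+^{n-1}\le e^{-(\xi'+s')/2}$. By dominated convergence we may drop the last term of $\phi$, so that
\[
F_0(\U)\sim nb_n\int_0^\infty\!\!\int_0^\infty\xi\bigl(v-(2\U-1)\xi-\chi s\bigr)_+^{n-1}d\xi\,ds
=\frac{b_n\,v^{n+2}}{(n+1)(n+2)(2\U-1)^2\chi}.
\]
The theorem now follows from \eqref{balance}, \eqref{regime} and Lemma \ref{lem_infasy}.

\subsection{Proof of Lemma \ref{lem_dil}}

Let $\mu^*\in\mathcal M(I)$. On the homothetic copy $s\Psi\mu^*+(1-s)M^n$ of $M^n$ we have $u\ge s^kL(\mu^*)$. Integrating over the level sets of $u$,
\[
F_+(\lambda)\ge L(\mu^*)\int_0^1ks^{k-1}(1-s)^n\,\E\bigl[(s\Phi(\mu^*)+(1-s)q_1-\lambda)_+\bigr]ds .
\]
For $k=1$ and $\mu^*=\delta_d$, the right side is $F_0(\lambda)$. In general, drop $s\Phi(\mu^*)$, substitute $x=(1-s)q_1$, and use $q_1\ge\lambda$ in the Beta density. The integral is then at least
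\[
nb_n\lambda^{n-1}\iint_{s>0,\ \lambda<x<1-s}ks^{k-1}(x-\lambda)(1-s-x)^{n-1}dx\,ds=c_{n,k}\lambda^{n-1}(1-\lambda)^{n+k+1}.
\]
Take the supremum over $\mu^*$.

\subsection{Proof of Lemma \ref{lem_sup}}

Normalizing \eqref{canon}, we can write a point with law $\Q$ as
\[
q=\rho\gamma(y)+(1-\rho)\Psi\nu/|\nu| .
\]
Here $\rho$ has density $n(1-\rho)^{n-1}$ and is independent of $\nu/|\nu|$, and $\nu$ has law $Z_n^{-1}R(y)d\sigma_n$. Integrating $R_\nu$ against any representing measure shows that $\{\rho\ge\alpha\}=\alpha\gamma(y)+(1-\alpha)M^n$, up to a null set.

Let $\bar\nu$ be the mean of $\nu/|\nu|$, and put $H_f(y):=Z_n^{-1}\int f(\bar\nu)R(y)\,d\sigma_n$. For $f\in C^1(I)$, differentiate
\[
\E[f(q_1);\rho\ge\alpha]=(1-\alpha)^n\,\E[f(\alpha y+(1-\alpha)q_1)]
\]
at $\alpha=0$. This gives $nH_f(y)=\E[nf(q_1)+(q_1-y)f'(q_1)]$. So $H_f$ is affine in $y$, and by approximation this holds for every continuous $f$. If $f\ge0$, it follows that $\max_IH_f\le H_f(d)/\min\{d,1-d\}$.

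Take $C\ge2/\min\{d,1-d\}$, so that $\kappa<1$ keeps $B$ away from the endpoints. If $C$ is large enough, then \eqref{bern} in the space $L^1(f(\bar\nu)d\sigma_n)$ yields, for every continuous $f\ge0$,
\begin{equation}\label{flux}
\int f(\bar\nu)\bigl(R(d)-\min_{\bar B}R\bigr)d\sigma_n\le\int_B\int f(\bar\nu)|R'(y)|\,d\sigma_n\,dy\le\kappa\int f(\bar\nu)R(d)\,d\sigma_n .
\end{equation}

From now on $y=d$. Let $g\equiv1$ or $g(t)=(t-\lambda)_+$. We claim that
\begin{equation}\label{dom}
\E[g(q_1);u>s]\le\E[g(q_1);\rho\ge(1-\kappa)s],\qquad0<s<1 .
\end{equation}
The lemma follows on integrating in $s$, since $\E[(q_1-\lambda)_+\rho]=F_0(\lambda)$ and $\E[\rho^j]=\binom{n+j}{j}^{-1}$.

Let $M_B$ be the convex hull of $\gamma(\bar B)$. For $0\le t\le s$ put $\alpha_t:=(1-\kappa)(s-t)$ and
\[
M_t:=\alpha_t\gamma(d)+tM_B+(1-\alpha_t-t)M^n,\qquad\psi(t):=\E[g(q_1);q\in M_t].
\]
Since $\{u>s\}\subset M_s$, it suffices to prove $\psi(s)\le\psi(0)$. The largest value of $q_1$ on $M_s$ is at most that on $M_0$, because $\kappa\ge\delta/(1-d)$. This settles the case $\psi(0)=0$.

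Suppose $\psi(0)>0$. The set $\{(t,q):q\in M_t\}$ is convex and $g$ is log-concave. By Pr\'ekopa's theorem \cite{Pr} that marginals of log-concave functions are log-concave, $\psi$ is log-concave. If $q\in M_t$, integrating $R_\nu$ gives $\rho R(d)\ge\alpha_tR(d)+t\min_{\bar B}R$. Hence
\[
\psi(t)\le\E\Bigl[g(q_1);\ \rho\ge\alpha_0+t\Bigl(\frac{\min_{\bar B}R}{R(d)}-1+\kappa\Bigr)\Bigr],
\]
with equality at $t=0$. The derivative of the right side at $t=0$ is
\[
-\frac{n(1-\alpha_0)^{n-1}}{Z_n}\int g\bigl(\alpha_0d+(1-\alpha_0)\bar\nu\bigr)\bigl(\min_{\bar B}R-(1-\kappa)R(d)\bigr)d\sigma_n,
\]
which is nonpositive by \eqref{flux}. Thus $\psi(t)\le\psi(0)+o(t)$, and log-concavity gives $\psi(s)\le\psi(0)$.

\subsection{Proof of Lemma \ref{lem_inf}}

Since $B$ is relatively open, the infimum defining $\ell$ is attained. So $\ell(q)=0$ if and only if $q$ is representable on $I\setminus B$. An affine change of variable acts triangularly on moments, so the moment space of an interval of length $c$ has volume $c^{K/2}\mathrm{Vol}(M^n)$. This proves the first assertion.

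If $B=(a,b)$ and $\ell(q)>0$, the canonical representation through $b$ has an atom in $B$. By \eqref{canon}, \eqref{mark}, H\"older's inequality and Corollary \ref{cor_G},
\[
\Q(\ell>0)\le\int_a^b(b-x)^2\,T_n(b,x,x)\,dx\le\tfrac83\delta^3\max_{\bar B}G_n\le(K\delta)^3 .
\]
The last assertion follows from $|B|\le2\delta$ in the first case, and by taking cube roots in the second.

\subsection{Proof of Lemma \ref{lem_infasy}}

Constants depend only on $d$. Let $\eta:=n\delta$ and $\tau:=\sqrt\eta$, and let $\|\cdot\|_3$ be the norm of $L^3(\sigma_{n-2}/Z_n)$. By Corollary \ref{cor_G}, $\|R(y)\|_3^3=G_n(y)$, and $p_0$ is of exact order $\eta^3$. Also $\|y(1-y)R(y)\|_3\le Cn$ on $I$, so \eqref{bern} gives
\begin{equation}\label{L3}
\|R'(y)\|_3\le Cn\,\|R(d)\|_3
\end{equation}
for $y$ in a fixed neighborhood of $d$. Hence $\bigl\|\int_a^b|R'|\bigr\|_3\le C\eta\|R(d)\|_3$. It follows that
\[
\tilde\PP(\nu\notin\mathcal E_\tau)\le C(\eta/\tau)^3,\qquad\max_{\bar B}G_n\le(1+C\eta)G_n(d).
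\]
The set parametrized in Proposition \ref{prop_cell} therefore has probability at least $(1-C\tau)p_0$. It is contained in $\{\ell>0\}$, which has probability at most $(1+C\eta)p_0$ by Lemma \ref{lem_inf}. So the rest $E$ of $\{\ell>0\}$ satisfies $\PP(E)\le C\eta^{7/2}$.

Put $W:=(q_1-q_0/2)/\sqrt n$. By Lemma \ref{lem_sup}, \eqref{tail} and \eqref{homog}, both $u$ and $W$ are bounded in $L^{16}(\PP)$. H\"older's inequality gives
\begin{equation}\label{rest}
\E_\PP[\ell\,(1+|W|);E]\le C\,\PP(E)^{7/8}\le C\eta^{49/16}=o(p_0).
\end{equation}

Next we compute under $\tilde\PP$. Let $N:=n-2$. For each type, the positions have density proportional to $J(t)R(d)^3$ on $I^m$. Consider the vector field $X:=\sum_jt_j(1-t_j)\partial_{t_j}$, which has no flux through the boundary of $I^m$. Since $J$ is the product of $|z_i-z_j|$ over the pairs of unequal zeros, and $Xz_i=z_i(1-z_i)$, we have
\begin{align*}
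X\log J+\operatorname{div}X&=\sum_{i<j}(1-z_i-z_j)=-(N-1)\Sigma,\\
X\log R(d)&=-\Sigma+N(\tfrac12-d)-d(1-d)R'(d)/R(d).
\end{align*}
With $\Xi:=3N(\frac12-d)-3d(1-d)R'(d)/R(d)$, integration by parts gives
\[
n\,\tilde\E[\Sigma]=\tilde\E[\Xi],\qquad n\,\tilde\E[\Sigma^2]=\tilde\E\Bigl[\sum_iz_i(1-z_i)+\Sigma\,\Xi\Bigr].
\]
By \eqref{L3}, $\tilde\E|\Xi|^3\le Cn^3$, so the second identity yields $\tilde\E[\Sigma^2]\le C$. Since $3\tilde\E[R'(d)/R(d)]=G_n'(d)/G_n(d)$, the first identity and \eqref{defm} give
\begin{equation}\label{mean}
(n+2)\bigl(m_n(d)-\tfrac12\bigr)=\tilde\E[\Sigma]+4(d-\tfrac12).
\end{equation}
This shows that $m_n(d)=\frac12+O(1/n)$. As $|\Sigma|\le N/2$, it also shows that $0<m_n(d)<1$.

Given the positions, $q_1-q_0/2$ has mean $\Sigma+O(1)$ and variance at most $(n+1)/4$. Hence $\tilde\E[W^2]\le C$. Moreover, $\tilde\E[s]=\frac54$ and $\tilde\E[s(\alpha+s+\beta)]=5$. Proposition \ref{prop_cell} and \eqref{rest} now give
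\[
\E_\PP[\ell]\sim\tfrac54p_0,\qquad\E_\PP[|W|\ell]=O(p_0),
\]
and, for fixed $n$,
\[
p_0^{-1}\,\E_\PP[(q_1-q_0/2)\ell]\to\tfrac54\tilde\E[\Sigma]+5(d-\tfrac12).
\]
The lemma follows from \eqref{homog} and \eqref{mean}.

\subsection{Proof of Proposition \ref{prop_cell}}

For $\nu\in\mathcal E_\tau$ we have $|R/R(d)-1|<\tau$ on $[a,b]$. In particular $\nu$ has no atom there, so $\ell\le\mu(B)=s$. Let $h:=\delta-|x-d|$. The polynomial $(h^2-(t-x)^2)R(t)$ is nonpositive on $I\setminus B$ and is at most $h^2(1+\tau)R(d)$ on $B$. Its integral against $\mu$ is $sh^2R(x)$. This gives the lower bound on $\ell$.

Let $\mu$ and $\mu'$ be two measures of the family with the same moments, with $x'\le x$. Suppose first that $x>d$. The polynomial $(t-x)(t-b)R_\nu(t)$ vanishes on the support of $\mu$ and is nonnegative on that of $\mu'$. So both measures are supported on its at most $n$ zeros, and therefore they coincide. The case $x'<d$ is symmetric. Finally, let $x=x'=d$ and, say, $s\ge s'$. With $\varphi(t):=(t-a)(t-b)R_\nu(t)$,
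\[
0\le\int\varphi\,d\nu'=(s-s')\varphi(d)\le0 .
\]
So both measures are supported on the at most $n+1$ points consisting of $d$ and the zeros of $\varphi$, and again they coincide.

By \eqref{vdm}, the pull-back of $\PP$ in the first two cases is
\begin{gather*}
Z_n^{-1}\,2\delta^3R(a)R(d)R(b)\,e^{-\alpha-s-\beta}\,d\alpha\,ds\,d\beta\,d\sigma_{n-2},\\
Z_n^{-1}(b-x)^2R(x)^2R(b)\,s\,e^{-s-\beta}\,dx\,ds\,d\beta\,d\sigma_{n-2},
\end{gather*}
and the third case is symmetric. By Corollary \ref{cor_G}, replacing each value of $R$ by $R(d)$ gives exactly $p_0\tilde\PP$.

\subsection{Proof of Proposition \ref{prop_typ}}

The case $N=0$ is trivial. For $N\ge1$, normalize $\sigma_N$ to a probability measure. By \eqref{masses}, $R(y)$ has mean $1/(2b_N)\le2N4^{-N}$ for each $y\in I$. By \eqref{nik}, with probability at least $\frac34$,
\[
\max_IR\le8N(N+1)^24^{-N}.
\]
Label the interior atoms at random. Given the type and the other positions, the density of one atom is a polynomial of degree at most $2N$, so by \eqref{nik} it is at most $(2N+1)^2$. Hence, with probability at least $\frac34$, no zero of $R$ lies within $\tau:=cN^{-3}$ of any $y_i$, where $c=c(r,\delta_0)>0$. Suppose that both events occur.

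Let $\omega$ be the arcsine law on $I$. We use the following theorem of Erd\H{o}s and Tur\'an \cite{ET}. If a monic polynomial of degree $N$ has all its zeros in $I$ and is bounded there by $A4^{-N}$, then its number of zeros in any interval $I'$ differs from $N\omega(I')$ by $O(\sqrt{N\log A})$. For $\pm R$ the error is $O(\sqrt{N\log2N})$, and integrating over the intervals $(t,1]$ gives the bound on $\Sigma$. Since $\int\log|y-z|\,d\omega(z)=-\log4$ for $y\in I$, we also obtain
\[
\log R(y_i)=-\int_\tau^1\#\{j:|z_j-y_i|\le t\}\frac{dt}t\ge-N\log4-C\sqrt{N\log2N}\,\log\frac1\tau .
\]
The last term is $O(N^{2/3})$.

\subsection{Proof of Theorem \ref{thm_selberg}}

Choose the basis $v_0,\dots,v_n$ of $\R^{n+1}$ in which $\gamma=\sum_iP_iv_i$. In the exterior algebra, put
\[
\Omega_0:=\int_0^1\gamma\wedge\gamma'\,dt,\qquad\Omega:=\Omega_0-\gamma(0)\wedge\gamma(1),\qquad Y:=\gamma(y_0)\wedge\dots\wedge\gamma(y_{2h}).
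\]
For $i<j$, orthogonality gives $\int_0^1(P_iP_j'-P_i'P_j)=1-(-1)^{i+j}$. With $p:=\lfloor n/2\rfloor$ and $f_l:=v_1+v_3+\dots+v_{2l-1}$, it follows that
\[
\Omega=\sum_{i<j}\bigl(1-(-1)^i\bigr)\bigl(1+(-1)^j\bigr)v_i\wedge v_j=4\sum_{l=1}^pf_l\wedge v_{2l}.
\]

Let $m:=p-h$. Integrate \eqref{vdm} over the ordered positions, sum over the types, and identify forms of top degree with determinants. Since $Y$ has odd degree, for even $n$ we get
\[
Z_n\Delta(y)T_n(y)=\frac{\Omega_0^m}{m!}\wedge Y+\gamma(0)\wedge\frac{\Omega_0^{m-1}}{(m-1)!}\wedge Y\wedge\gamma(1)=\frac{\Omega^m}{m!}\wedge Y,
\]
where the second summand is absent if $m=0$. For odd $n$ we get
\[
Z_n\Delta(y)T_n(y)=\frac{\Omega_0^m}{m!}\wedge Y\wedge\bigl(\gamma(1)-\gamma(0)\bigr)=\frac{\Omega^m}{m!}\wedge Y\wedge2f_{p+1}.
\]

Now $\gamma=v_0+\sum_{l=1}^p(D_lf_l+P_{2l}v_{2l})$, up to a multiple of $f_{p+1}$ when $n$ is odd. The form $\Omega^m/m!$ is $4^m$ times the sum of the products of $m$ of the pairs $f_l\wedge v_{2l}$. In each term, $Y$ must supply $v_0$ and the other $h$ pairs. This proves the formula up to a factor which depends on $n$ but not on $h$. For $h=0$ both sides equal $1$ by \eqref{masses}, so that factor is $1$.

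\subsection{Proof of Corollary \ref{cor_G}}

After division by $\Delta(y)$, each determinant in Theorem \ref{thm_selberg} becomes a determinant of divided differences of order at most $2h$. By \eqref{bern} these are at most $2(2n^2)^{2h}$, which proves the first assertion.

For $h=1$ the theorem reads
\[
\Delta(y)\,T_n(y_0,y_1,y_2)=\frac14\sum_{j=1}^{n-1}\det\bigl[1,P_j(y_i),P_{j+1}(y_i)\bigr]_{i=0}^2 .
\]
Letting the points coalesce gives $T_n(y,y,y)=\frac18\sum_{j=1}^{n-1}W_j(y)$, where $W_j:=P_j'P_{j+1}''-P_j''P_{j+1}'$. The recurrence
\[
jP_{j+1}'=(2j+1)(2y-1)P_j'-(j+1)P_{j-1}'
\]
implies $jW_j=2(2j+1)(P_j')^2+(j+1)W_{j-1}$. Therefore
\[
W_j=2(j+1)\sum_{i=1}^j\frac{2i+1}{i(i+1)}(P_i')^2,
\]
and summing over $j$ gives \eqref{defG}.

The term $j=1$ of \eqref{defG} is positive. Since $|P_j'|\le j(j+1)$, we have $G_n\le\frac18\sum_{j<n}(2j+1)K^2/4\le K^3/32$. The remaining assertions follow by summation from the classical estimates \cite[Thms.~7.32.2 and 8.21.8]{Sz}
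\[
P_j'(y)^2\le\frac{Cj}{(y(1-y))^{3/2}},\qquad
P_j'(y)^2=\frac{j\sin^2\bigl((j+\frac12)\vartheta-\frac\pi4\bigr)}{\pi(y(1-y))^{3/2}}+O(1),
\]
where $\cos\vartheta=2y-1$, and $y\in(0,1)$ is fixed in the second.

\end{document}
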